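\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\set}[1]{\{\,#1\,\}}
\let\phi\varphi

\begin{document}

\title{A Direct Construction of Haar Systems on Equivalent Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Williams's theorem that a Haar
system can be transferred across an equivalence of second countable
locally compact groupoids. A Gaussian integral takes the place of
Michael's selection theorem.
\end{abstract}

\maketitle

\section{Introduction}

The construction of a $C^{*}$-algebra from a locally compact groupoid
\cite{ren} starts with a Haar system: a continuous, left-invariant
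family of measures whose supports are the fibers of the range map.
Unlike Haar measure on a group, such a family may fail to exist. The
range map has to be open, and without second countability even that is
not enough, as Deitmar has shown \cite{dei}. He conjectures that it is
enough for second countable groupoids. As far as we know this is
unsettled. One of the few general existence theorems is due to Williams
\cite{wil}: among second countable groupoids, anything equivalent to a
groupoid with a Haar system has one too.

Williams's proof has three ingredients. The deepest is Blanchard's
theorem \cite[Proposition~3.9]{bla} that the fibers of an open
surjection carry a continuous family of fully supported measures. This
in turn rests on Michael's selection theorem \cite{mic}. (Measures on
fibers can also be obtained from Milutin maps and zero-dimensional
selections; see \cite{rss,val}.) The other two are a Bruhat section over
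an orbit space and a criterion from \cite[Proposition~5.2]{kmrw} for an
imprimitivity groupoid to have a Haar system.

In this note we prove the theorem without quoting any of these results.
The main point is that Blanchard's measures can be written down. The
maximum of a function over a fiber varies continuously with the fiber,
but it is only sublinear in the function. One Gaussian integral makes it
linear, and one reflection shows that the result is a measure on the
fiber. In addition, a weighted series replaces the Bruhat section, so
that no orbit spaces or partitions of unity appear. Apart from textbook
topology and integration, we use only the invariance of Gaussian measure
under orthogonal maps.

The outline of the argument (put measures on the fibers, average them,
and carry them across the equivalence) is Williams's, as is the
averaging formula \eqref{eq-average}. The last step is the easy half of
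the criterion in \cite{kmrw}, which we check directly. The Gaussian
integral is a version of the Steiner point of a convex set \cite{she}, a
familiar source of continuous selections in finite dimensions
\cite[Chapter~9]{af}; see \cite{vit} for the infinite-dimensional
problem. Godefroy and Kalton \cite{gk} use a related average over a
product measure to make a Lipschitz map linear. We have not seen the
Steiner point used to prove Blanchard's theorem or to construct Haar
systems.

\section{The Theorem}

\begin{thm}[Williams]\label{thm-main}
Let $G$ and $H$ be equivalent second countable locally compact
groupoids. If $G$ is Hausdorff and has a Haar system, then $H$ has a
Haar system.
\end{thm}

In this section all spaces are second countable, locally compact and
Hausdorff. This is the usual convention, and \S\ref{sec-hyp} shows that
for $H$ and for the space implementing the equivalence it follows from
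the hypotheses of the theorem. Functions are real valued, and
$\|\cdot\|$ is the supremum norm. We use freely the fact that a
compactly supported continuous function on a closed subset of $Y$
extends to an element of $C_{c}(Y)$.

Given a continuous map $\pi:Y\to X$, a \emph{$\pi$-system} is a family
$\beta=\{\beta^{x}\}_{x\in X}$ of positive Radon measures on $Y$, with
$\beta^{x}$ carried by $\pi^{-1}(x)$, such that $x\mapsto\beta^{x}(f)$
is continuous for each $f\in C_{c}(Y)$. It is \emph{full} if the support
of each $\beta^{x}$ is all of $\pi^{-1}(x)$. If $Z$ is a left $G$-space
with moment map $r_{Z}:Z\to\go$, an $r_{Z}$-system $\nu$ is
\emph{equivariant} if $z\mapsto gz$ takes $\nu^{s(g)}$ to $\nu^{r(g)}$
for every $g\in G$. A Haar system is then a full equivariant system for
$r:G\to\go$.

\begin{lemma}[Blanchard]\label{lem-full}
Every continuous open surjection $\pi:Y\to X$ has a full $\pi$-system.
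\end{lemma}

\begin{proof}
For $x\in X$ and $f\in C_{0}(Y)$, put
\[
p_{x}(f)=\max\set{f^{+}(y):\pi(y)=x},
\]
where $f^{+}=\max(f,0)$. The functional $p_{x}$ is sublinear and
increasing, and $0\le p_{x}(f)\le\|f\|$. It depends continuously on $x$,
because for each $a>0$ the set $\set{x:p_{x}(f)>a}=\pi(\{f>a\})$ is open
and the set $\set{x:p_{x}(f)\ge a}=\pi(\{f\ge a\})$ is compact.

By second countability, we can choose $f_{1},f_{2},\dots\in
C_{c}^{+}(Y)$ so that their span is dense in $C_{0}(Y)$ and the sets
$\{f_{n}>0\}$ form a basis for the topology. Scale them so that
$\|f_{n}\|\le2^{-n}$. Let $\gamma=(\gamma_{n})$ be a sequence of
independent standard Gaussian variables. Since
$S=\sum2^{-n}|\gamma_{n}|$ is square integrable, the series
$V=\sum\gamma_{n}f_{n}$ converges in $C_{0}(Y)$ almost surely, and
$\|V\|\le S$. For a finitely supported real sequence $c$, write
$f_{c}=\sum c_{n}f_{n}$ and $\gamma_{c}=\sum c_{n}\gamma_{n}$, and define
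\begin{equation}\label{eq-steiner}
B_{x}(c)=\E\bigl(\gamma_{c}\,p_{x}(V)\bigr).
\end{equation}
This is linear in $c$. It is continuous in $x$ by dominated convergence,
the integrand being bounded by $|\gamma_{c}|S$.

Suppose that $\sum c_{n}^{2}=1$. The reflection
$\gamma\mapsto\gamma-2\gamma_{c}c$ is an orthogonal map on finitely many
coordinates, so it preserves the distribution of $\gamma$. It changes
the sign of $\gamma_{c}$ and takes $V$ to $V-2\gamma_{c}f_{c}$. Applying
it to the part of \eqref{eq-steiner} where $\gamma_{c}<0$ gives
\begin{equation}\label{eq-reflect}
B_{x}(c)=\E\Bigl(\gamma_{c}^{+}\,
\bigl[p_{x}(V)-p_{x}(V-2\gamma_{c}f_{c})\bigr]\Bigr).
\end{equation}
When $\gamma_{c}>0$, sublinearity bounds the bracket above by
$2\gamma_{c}\,p_{x}(f_{c})$. As $\E((\gamma_{c}^{+})^{2})=1/2$, we obtain
\begin{equation}\label{eq-dom}
B_{x}(c)\le p_{x}(f_{c}).
\end{equation}
By homogeneity this holds for every $c$.

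Using \eqref{eq-dom} for $\pm c$, we get $|B_{x}(c)|\le\|f_{c}\|$. So
$f_{c}\mapsto B_{x}(c)$ is well defined and extends to a linear
functional $\beta^{x}$ on $C_{0}(Y)$ with norm at most one and
$\beta^{x}\le p_{x}$. If $f\ge0$ on $\pi^{-1}(x)$, then
$-\beta^{x}(f)\le p_{x}(-f)=0$. Thus $\beta^{x}$ is a positive measure
carried by $\pi^{-1}(x)$. Each function $x\mapsto\beta^{x}(f)$ is a
uniform limit of functions $x\mapsto B_{x}(c)$, so $\beta$ is a
$\pi$-system.

Since the sets $\{f_{n}>0\}$ form a basis, $\beta$ is full provided that
$p_{x}(f_{n})>0$ implies $\beta^{x}(f_{n})>0$. Let $c$ be the $n$th unit
vector and put $W=V-\gamma_{n}f_{n}$. The bracket in \eqref{eq-reflect}
is now $p_{x}(W+\gamma_{n}f_{n})-p_{x}(W-\gamma_{n}f_{n})$. For
$\gamma_{n}>0$ it is nonnegative, and it is at least
$\gamma_{n}p_{x}(f_{n})-2\|W\|$. If $p_{x}(f_{n})>0$, the last quantity
is positive with positive probability, because $\gamma_{n}$ is Gaussian
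and independent of $W$. Hence $\beta^{x}(f_{n})>0$.
\end{proof}

We also need a standard fact about integrals that depend on a parameter
(compare \cite[Lemma~2.6]{wil}).

\begin{lemma}\label{lem-param}
Let $\beta$ be a system for $\pi:Y\to X$, let $\rho:T\to X$ be
continuous, and let $F$ be a compactly supported continuous function on
$\set{(t,y):\rho(t)=\pi(y)}$. Then
$t\mapsto\int F(t,y)\,d\beta^{\rho(t)}(y)$ belongs to $C_{c}(T)$.
\end{lemma}

\begin{proof}
Extend $F$ to an element of $C_{c}(T\times Y)$. It is a uniform limit of
finite sums of continuous products $a(t)b(y)$, all supported in one
compact set $K\times L$. For such sums the assertion is immediate. The
integrals converge uniformly in $t$, since $\beta^{\rho(t)}(L)$ is
bounded for $t\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $Z$ be a $(G,H)$-equivalence \cite{mrw}. Thus $Z$ has commuting free
and proper actions of $G$ on the left and $H$ on the right. The moment
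maps $r_{Z}:Z\to\go$ and $s_{Z}:Z\to\ho$ are continuous open
surjections, and their fibers are the $H$-orbits and the $G$-orbits,
respectively. The map $(z,h)\mapsto(z,zh)$ is a continuous proper
bijection onto $Z*Z=\set{(z,w):r_{Z}(z)=r_{Z}(w)}$, and so it is a
homeomorphism. Write its inverse as $(z,w)\mapsto(z,[z,w])$. Then
\begin{equation}\label{eq-bracket}
[gz,gw]=[z,w]\qquad\text{and}\qquad h[zh,w]=[z,w].
\end{equation}

Proposition~\ref{prop-proper} below provides a full equivariant
$r_{Z}$-system $\nu$. For $z\in Z$, the map $w\mapsto[z,w]$ is a
homeomorphism from the fiber of $r_{Z}$ through $z$ onto
$H^{s_{Z}(z)}=r^{-1}(s_{Z}(z))$. Hence
\[
\kappa^{s_{Z}(z)}(f)=\int_{Z}f([z,w])\,d\nu^{r_{Z}(z)}(w),
\qquad f\in C_{c}(H),
\]
is a Radon measure with support $H^{s_{Z}(z)}$. The notation is
justified: by the equivariance of $\nu$ and the first identity in
\eqref{eq-bracket}, the integral is unchanged when $z$ is replaced by
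$gz$. Given $h\in H$, choose $z$ with $s_{Z}(z)=r(h)$, and compute
$\kappa^{r(h)}$ using $z$ and $\kappa^{s(h)}$ using $zh$. The second
identity shows that left multiplication by $h$ takes $\kappa^{s(h)}$ to
$\kappa^{r(h)}$.

Finally, for every $a\in C_{c}(Z)$ the function $a(z)f([z,w])$ has
compact support in $Z*Z$. By Lemma~\ref{lem-param},
$z\mapsto a(z)\kappa^{s_{Z}(z)}(f)$ is continuous, and therefore so is
$z\mapsto\kappa^{s_{Z}(z)}(f)$. As $s_{Z}$ is an open surjection,
$v\mapsto\kappa^{v}(f)$ is continuous on $\ho$. So $\kappa$ is a Haar
system.
\end{proof}

It remains to produce $\nu$. As in \cite[Proposition~2.5]{wil}, the
action does not have to be free for this.

\begin{prop}\label{prop-proper}
Let $\lambda$ be a Haar system on $G$, and let $Z$ be a proper left
$G$-space whose moment map $r_{Z}$ is an open surjection. Then $Z$ has a
full equivariant $r_{Z}$-system.
\end{prop}

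\begin{proof}
Take a full $r_{Z}$-system $\beta$ from Lemma~\ref{lem-full}. Choose
$\phi_{1},\phi_{2},\dots\in C_{c}^{+}(Z)$ so that on each compact set
$\phi_{n}=1$ for all large $n$. For $f\in C_{c}(Z)$, put
\begin{equation}\label{eq-average}
\nu_{n}^{u}(f)=\int_{G}\int_{Z}f(gz)\phi_{n}(z)\,
d\beta^{s(g)}(z)\,d\lambda^{u}(g).
\end{equation}
Because the action is proper, the integrand has compact support in
$\set{(g,z):s(g)=r_{Z}(z)}$. By Lemma~\ref{lem-param} the inner integral
is an element of $C_{c}(G)$, so $u\mapsto\nu_{n}^{u}(f)$ lies in
$C_{c}(\go)$. Since $r_{Z}(gz)=r(g)$, it follows that $\nu_{n}$ is an
$r_{Z}$-system, and the left invariance of $\lambda$ makes it
equivariant.

The numbers $m_{n}=1+\sup_{u}\nu_{n}^{u}(\phi_{n})$ are finite. Define
\[
\nu^{u}(f)=\sum_{n}\frac{\nu_{n}^{u}(f)}{2^{n}m_{n}}.
\]
For large $n$ we have $|f|\le\|f\|\phi_{n}$, and then the $n$th term is
at most $2^{-n}\|f\|$ in absolute value. So the series converges
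uniformly in $u$, and $\nu$ is again an equivariant $r_{Z}$-system.

To see that $\nu$ is full, suppose that $f\ge0$ and $f(z)>0$. Put
$u=r_{Z}(z)$ and pick $n$ with $\phi_{n}(z)=1$. Since $\beta$ is full,
the inner integral in \eqref{eq-average} is positive at $g=u$. Since
$\lambda$ is full, $\nu_{n}^{u}(f)>0$. Hence $\nu^{u}(f)>0$.
\end{proof}

\section{Examples and Comments}

\subsection{The Steiner Point}

The proof does not depend on the following description, but it explains
where \eqref{eq-steiner} comes from. A compact convex set
$K\subset\R^{N}$ with support function $h_{K}$ has Steiner point
$\E(h_{K}(\gamma)\gamma)$, where $\gamma$ is a standard Gaussian vector.
Our $p_{x}$ is the support function of the set of positive measures of
mass at most one on $\pi^{-1}(x)$. Formula \eqref{eq-steiner} is the
Steiner formula for this set in the coordinates $\mu\mapsto\mu(f_{n})$,
and \eqref{eq-dom} says that the resulting point belongs to the set.

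\subsection{Proper Principal Groupoids}

Any proof of Theorem~\ref{thm-main} also proves Lemma~\ref{lem-full}.
Indeed, let $\pi:Y\to X$ be a continuous open surjection and let
$R=\set{(y,y'):\pi(y)=\pi(y')}$. Then $Y$ is an equivalence between the
space $X$, viewed as a groupoid of units, and $R$. The Haar systems on
$R$ are exactly the families $\delta_{y}\times\beta^{\pi(y)}$ with
$\beta$ a full $\pi$-system (compare \cite[\S3.1]{wil}). Thus
\eqref{eq-steiner} gives a formula for a Haar system on $R$.

\subsection{The Standing Hypotheses}\label{sec-hyp}

Let $G$ and $H$ be as in Theorem~\ref{thm-main}, and let $Z$ be a
$(G,H)$-equivalence. We check that our conventions did not weaken the
theorem.

First, $Z$ and $H$ are Hausdorff even under the definitions of
\cite{mw}, where only the unit spaces are required to be. The map
$(g,z)\mapsto(gz,z)$ is a homeomorphism onto the closed set
$\set{(w,z):s_{Z}(w)=s_{Z}(z)}$. It takes the closed set of pairs with
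$g\in\go$ onto the diagonal, so $Z$ is Hausdorff. Now suppose that a net
$h_{i}$ converges in $H$ to both $h$ and $h'$. Pick $z$ with
$s_{Z}(z)=r(h)=r(h')$. As $s_{Z}$ is open, after passing to a subnet
there are $z_{i}\to z$ with $s_{Z}(z_{i})=r(h_{i})$. Then
$zh=\lim z_{i}h_{i}=zh'$, and $h=h'$ by freeness.

Second, $Z$ is second countable. Since $s_{Z}$ is open, countably many
compact subsets of $Z$ have images covering $\ho$. Their union meets
every $G$-orbit and $G$ is $\sigma$-compact, so $Z$ is $\sigma$-compact.
The diagonal of $Z$ equals $\set{(z,w)\in Z*Z:[z,w]\in\ho}$, which is a
$G_{\delta}$ in $Z\times Z$ because $\go$ and $H$ are metrizable. Its
complement is therefore $\sigma$-compact, and is covered by countably
many sets $\set{(z,w):f(z)\ne f(w)}$ with $f\in C_{c}(Z)$. These
functions embed each compact subset of $Z$ in $\R^{\mathbf N}$. Hence
$Z$ is a countable union of second countable open sets.

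\end{document}
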